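\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGamL}{{P}\Gamma{L}}

\begin{document}

\title[Repetition, Duality and Automorphism Groups]{Repetition, Duality
  and Automorphism Groups of Cyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bienert and Klopsch proved that every iterated wreath product of
  symmetric groups of odd degrees is the automorphism group of a binary
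  cyclic code.  We give a proof of a few lines, by alternately dualising
  and repeating a code.  It applies to even degrees as well, and we
  determine exactly which iterated wreath products of symmetric groups
  occur in their natural action.  We also shorten the proofs of their
  theorems on direct products and on primitive groups.
\end{abstract}

\maketitle

\section{Introduction}

A binary linear code of length $N$ is a subspace
$\mathcal{C} \leq \F_2^N$, and the coordinate permutations preserving it
form its automorphism group $\Aut(\mathcal{C})$.  The code is cyclic if
this group contains an $N$-cycle.  Bienert and Klopsch~\cite{BiKl10} asked
which groups arise from cyclic codes.  Their principal construction,
\cite[Theorem~C]{BiKl10}, is the case of the following theorem in which
all the degrees are odd.

\begin{thmABC}\label{thm:wreath}
  For any integers $n_1, \ldots, n_r \geq 3$ there is a binary cyclic code
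  of length $n_1 \cdots n_r$ whose automorphism group is
  $\Sym(n_1) \wr \ldots \wr \Sym(n_r)$.
\end{thmABC}

The proof in \cite{BiKl10} uses a recursion depending on the parity of
$r$.  It computes the largest weight of a codeword, analyses the
indecomposable words of small weight, and recovers the blocks of the group
from the components of several auxiliary graphs.  Our proof is this: start
from the zero code of length $1$, and at each step pass to the dual and
write every word $n_i$ times in a row.  Such a step adds a wreath factor
$\Sym(n_i)$, provided that the code we had has no word of weight $2$.  The
new code again has no such word, since all its weights are multiples of
$n_i$.

The effect of repetition on the automorphism group is known.  For cyclic
codes of length prime to the characteristic it is recorded by Feng,
Hollmann, Li and Xiang \cite[Lemma~2.4]{FHLX26}, who credit it to
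Hollmann; it resembles Sabidussi's theorem on compositions of
graphs~\cite{Sa59}.  The work closest to ours is that of Zhang
\cite[Section~VIII]{Zh26}.  He combines the repetition formula with the
cyclotomic decomposition, in an induction which produces iterated wreath
products for certain odd prime power lengths.  Further families of cyclic
codes are treated in \cite{HMZ26,MaYa24}.  Our contribution is the
observation that a condition on weights, which reproduces itself, is
enough to drive such an induction.  No decomposition of the group algebra
and no arithmetic hypothesis is needed.  We prove the repetition formula
in the form we use, so the proof of Theorem~\ref{thm:wreath} relies only
on linear algebra.

\medskip

Wreath products of arbitrary degrees were left as an open problem in
\cite{BiKl10}, where computations suggested that products ending in
$\Sym(2) \wr \Sym(2)$ do not occur.  For the natural action, the same
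method gives a complete answer.

\begin{thmABC}\label{thm:two}
  Let $n_1, \ldots, n_r \geq 2$.  The group
  $\Sym(n_1) \wr \ldots \wr \Sym(n_r)$, in its natural action of degree
  $n_1 \cdots n_r$, is the automorphism group of a binary cyclic code if
  and only if $r \leq 2$ or $(n_{r-1},n_r) \neq (2,2)$.
\end{thmABC}

We make no claim about other actions of the excluded groups.  Words of
small weight also lead to short proofs of two further results,
\cite[Theorems~D and~E]{BiKl10}.

\begin{thmABC}\label{thm:direct}
  If $a$ and $b$ are coprime and $2 < a < b$, then
  $\Sym(a) \times \Sym(b)$ is the automorphism group of a binary cyclic
  code of length $ab$.
\end{thmABC}

\begin{thmABC}\label{thm:primitive}
  A binary cyclic code $\mathcal{C}$ of length $N$ with primitive
  automorphism group $G$ is of one of the following types.
  \begin{enumerate}
  \item $N = p \geq 5$ is prime and $C_p \lneqq G \lneqq \AGL(1,p)$.
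  \item $G = \Sym(N)$ and $\mathcal{C}$ is elementary.
  \item $N = (q^d-1)/(q-1)$ and $G = \PGamL(d,q)$, with $d \geq 3$ and $q$
    a power of~$2$.
  \item $N = 23$ and $G = M_{23}$.
  \end{enumerate}
  All groups under \textup{(2)}, \textup{(3)} and \textup{(4)} are
  realised by binary cyclic codes.
\end{thmABC}

Like the original proof, our proof of Theorem~\ref{thm:primitive} starts
from the list of primitive groups containing a full cycle~\cite{Jo02},
which depends on the classification of finite simple groups.  From there
on, \cite{BiKl10} uses results of Mortimer~\cite{Mo80}, Bardoe and
Sin~\cite{BaSi00} and Kantor and McDonough~\cite{KaMc74}, together with a
computation.  The first two of these are also used in Guenda's extension
to other fields~\cite{Gu10}.  We replace all four by one averaging
argument and the classical multiplier $2$.

\medskip

\noindent
\textit{Organisation.}  Section~\ref{sec:prelim} fixes notation and
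defines the codes.  Theorems~\ref{thm:wreath} and~\ref{thm:two} are proved
in Section~\ref{sec:wreath}.  Sections~\ref{sec:direct}
and~\ref{sec:primitive}, which are independent of it, contain the proofs
of Theorems~\ref{thm:direct} and~\ref{thm:primitive}.
Section~\ref{sec:examples} gives some examples.

\section{Preliminaries and constructions}\label{sec:prelim}

\subsection{General notions}
All codes are binary and linear.  We regard words as functions from a
finite set $\Omega$ of coordinates to $\F_2$, and write $\mathbf{e}_x$ for
the word with support $\{x\}$.  Unless stated otherwise, a code of length
$m$ has $\Omega = \Z_m := \Z/m\Z$, and a cyclic code is invariant under
the shift $x \mapsto x+1$.  The dual $\mathcal{C}^\perp$, taken with
respect to the standard inner product, satisfies
$\mathcal{C}^{\perp\perp} = \mathcal{C}$ and
$\Aut(\mathcal{C}^\perp) = \Aut(\mathcal{C})$.  The zero code, the code of
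constant words and their duals are called \emph{elementary}.

Distinct coordinates $x,y$ are \emph{twins} of $\mathcal{C}$ if
$\mathbf{v}(x) = \mathbf{v}(y)$ for all $\mathbf{v} \in \mathcal{C}$,
that is, if $\mathbf{e}_x + \mathbf{e}_y \in \mathcal{C}^\perp$.

\subsection{Repetition and wreath products}
Let $m \geq 1$ and $n \geq 2$.  By \emph{fibres} we mean those of the
reduction map $\Z_{mn} \to \Z_m$.  For $H \leq \Sym(\Z_m)$, the wreath
product $\Sym(n) \wr H$ consists of all permutations of $\Z_{mn}$ which
permute the fibres and induce an element of $H$ on $\Z_m$.  Iterating this
gives the natural action of $\Sym(n_1) \wr \ldots \wr \Sym(n_r)$.

The $n$-fold \emph{repetition} of a code $\mathcal{E}$ of length $m$ is
the code
$$
\mathcal{E}^{(n)} := \{ (\mathbf{v} \,|\, \mathbf{v} \,|\, \cdots \,|\,
\mathbf{v}) \mid \mathbf{v} \in \mathcal{E} \}
$$
of length $mn$.  Its words are constant on fibres, and it is cyclic if
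$\mathcal{E}$ is.  Directly from the definition we have:
\begin{itemize}
\item[$(*)$] a permutation of $\Z_{mn}$ which permutes the fibres
  preserves $\mathcal{E}^{(n)}$ if and only if the induced permutation of
  $\Z_m$ preserves $\mathcal{E}$.
\end{itemize}

\subsection{The codes $\mathcal{L}(n_1,\ldots,n_r)$ and
  $\mathcal{P}(a,b)$}
Let $\mathcal{L}(\,)$ be the zero code of length $1$, and for $r \geq 1$
put
$$
\mathcal{L}(n_1,\ldots,n_r) :=
\bigl( \mathcal{L}(n_2,\ldots,n_r)^\perp \bigr)^{(n_1)}.
$$
Duality and repetition preserve cyclicity, so this is a cyclic code of
length $n_1 \cdots n_r$.

Let $\mathcal{P}(a,b)$ be the code of all $a \times b$ matrices over
$\F_2$ whose rows and columns have even weight.  This familiar product
code is the dual of the code $\mathcal{C}_0(a,b)$ of \cite{BiKl10}.

\section{The codes $\mathcal{L}(n_1,\ldots,n_r)$ and iterated wreath
  products}\label{sec:wreath}

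\subsection{Degrees at least three}
Theorem~\ref{thm:wreath} comes from iterating the following lemma.

\begin{lem}\label{lem:step}
  If the code $\mathcal{D}$ has no word of weight $2$, and $n \geq 2$,
  then $\mathcal{C} := (\mathcal{D}^\perp)^{(n)}$ satisfies
  $\Aut(\mathcal{C}) = \Sym(n) \wr \Aut(\mathcal{D})$.
\end{lem}

\begin{proof}
  By hypothesis $\mathcal{D}^\perp$ has no twins.  So two distinct
  coordinates are twins of $\mathcal{C}$ precisely when they lie in the
  same fibre.  Automorphisms send twins to twins, hence they permute the
  fibres.  Now apply $(*)$ and
  $\Aut(\mathcal{D}^\perp) = \Aut(\mathcal{D})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
  The code $\mathcal{D} = \mathcal{L}(n_2,\ldots,n_r)$ has no word of
  weight $2$: it is zero if $r = 1$, and otherwise its weights are
  multiples of $n_2 \geq 3$.  Lemma~\ref{lem:step} and induction on $r$
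  give
  \[
  \Aut(\mathcal{L}(n_1,\ldots,n_r)) = \Sym(n_1) \wr \Aut(\mathcal{D})
  = \Sym(n_1) \wr \ldots \wr \Sym(n_r). \qedhere
  \]
\end{proof}

\subsection{Factors of degree two}
For the negative part of Theorem~\ref{thm:two} we need a converse to
Lemma~\ref{lem:step}.

\begin{lem}\label{lem:converse}
  Suppose that $\Aut(\mathcal{C}) = \Sym(n) \wr H$, where $n \geq 2$ and
  $H \leq \Sym(\Z_m)$ is transitive.  Then $\mathcal{C}$ or
  $\mathcal{C}^\perp$ equals $\mathcal{E}^{(n)}$ for a code $\mathcal{E}$
  which has no twins and satisfies $\Aut(\mathcal{E}) = H$.
\end{lem}

\begin{proof}
  Suppose that some $\mathbf{v} \in \mathcal{C}$ takes different values at
  two points $x,y$ of one fibre.  Then
  $\mathbf{e}_x + \mathbf{e}_y = \mathbf{v} + \mathbf{v}^{(x\,y)}$ lies in
  $\mathcal{C}$.  The group is transitive on pairs of distinct points in a
  common fibre, so all such pairs are twins of $\mathcal{C}^\perp$.  Thus
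  in any case one of $\mathcal{C}$, $\mathcal{C}^\perp$ has the form
  $\mathcal{E}^{(n)}$, and $\Aut(\mathcal{E}) = H$ by $(*)$.  If
  $\mathcal{E}$ had twins, then $\mathcal{E}^{(n)}$ would be preserved by
  a transposition of two points in different fibres.  Such a transposition
  does not lie in $\Sym(n) \wr H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  Call a code \emph{good} if it is cyclic, non-zero and has no word of
  weight $1$ or $2$.  Let $\mathcal{D}$ be good.  Then $\mathcal{D}^\perp$
  is non-zero.  It has no word of weight $1$, for otherwise, being cyclic,
  it would be the whole space.  Hence for every $n \geq 2$ the non-zero
  words of $(\mathcal{D}^\perp)^{(n)}$ have weight at least $2n \geq 4$,
  and this code is good again.  Once we have a good code,
  Lemma~\ref{lem:step} therefore lets us add wreath factors of arbitrary
  degrees on the left.

  If $n_r \geq 3$, we start from the good code $\mathcal{L}(n_r)$, whose
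  group is $\Sym(n_r)$.  Let $n_r = 2$.  The zero code of length $2$ has
  group $\Sym(2)$, and by Lemma~\ref{lem:step} the code $(\F_2^2)^{(n)}$
  has group $\Sym(n) \wr \Sym(2)$ for all $n \geq 2$.  This settles
  $r \leq 2$.  If $n_{r-1} \geq 3$, then $(\F_2^2)^{(n_{r-1})}$ is good
  and we start from it.

  Finally, assume that the group occurs with $r \geq 3$ and
  $n_{r-1} = n_r = 2$.  Applying Lemma~\ref{lem:converse} $r-2$ times, we
  obtain a code $\mathcal{E}$ of length $4$, without twins, whose group is
  $\Sym(2) \wr \Sym(2)$.  One more application shows that $\mathcal{E}$ or
  $\mathcal{E}^\perp$ is $\mathcal{F}^{(2)}$, where $\mathcal{F}$ is a
  cyclic code of length $2$ without twins.  This forces
  $\mathcal{F} = \F_2^2$.  But
  $(\F_2^2)^{(2)} = \{0000, 1010, 0101, 1111\}$ is self-dual and has
  twins, a contradiction.
\end{proof}

\section{The codes $\mathcal{P}(a,b)$ and direct products}
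\label{sec:direct}

Here it suffices to count words of weight $4$.

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
  The group $\Sym(a) \times \Sym(b)$ preserves $\mathcal{P}(a,b)$ by
  permuting rows and columns.  It contains an $ab$-cycle because
  $\gcd(a,b) = 1$.  The words of weight $4$ in $\mathcal{P}(a,b)$ are
  those supported on the four corners of a rectangle.  The number of these
  words passing through two given positions is $a-1$ if the positions
  share a row, $b-1$ if they share a column, and $1$ otherwise.  As
  $2 < a < b$, the three numbers are distinct.  So every automorphism maps
  rows to rows and columns to columns, and hence lies in
  $\Sym(a) \times \Sym(b)$.
\end{proof}

\section{Codes with primitive automorphism groups}\label{sec:primitive}

By \cite[Theorem~3]{Jo02}, a primitive group $G$ of degree $N \geq 2$
which contains an $N$-cycle is, up to permutation isomorphism, one of the
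following.
\begin{enumerate}
\item[(a)] $N = p$ is prime and $C_p \leq G \leq \AGL(1,p)$.
\item[(b)] $G = \Sym(N)$, or $N$ is odd and $G = \Alt(N)$.
\item[(c)] $\PGL(d,q) \leq G \leq \PGamL(d,q)$ for some $d \geq 2$ and
  prime power $q$, acting on the $N = (q^d-1)/(q-1)$ points of projective
  space.
\item[(d)] $N = 11$ and $G$ is $\PSL(2,11)$ or $M_{11}$, or $N = 23$ and
  $G = M_{23}$.
\end{enumerate}
We also use two classical facts; see \cite[Chapters~8 and~20]{MaSl77}.
The cyclic Golay code of length $23$ has automorphism group $M_{23}$.  For
odd $N$, the \emph{multiplier} $\mu \colon x \mapsto 2x$ preserves every
cyclic code of length $N$: the code is an ideal of $\F_2[X]/(X^N-1)$, and
$v(X^2) = v(X)^2$.

The next lemma takes the place of Mortimer's results \cite{Mo80} on
permutation modules.

\begin{lem}\label{lem:average}
  Let $G = \Aut(\mathcal{C})$ be $2$-transitive on $\Omega$, and let
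  $A \subseteq \Omega$ have odd size at least $3$.  Suppose that $G$ has
  subgroups $T$ and $R$ such that
  \begin{enumerate}
  \item[(i)] $T$ is transitive on $A$ and fixes every point outside $A$;
  \item[(ii)] $R$ fixes a point $a \in A$ and acts regularly on
    $A \setminus \{a\}$.
  \end{enumerate}
  Then $\mathcal{C}$ is elementary.
\end{lem}

\begin{proof}
  It suffices to find a word of weight $2$ in $\mathcal{C}$ or
  $\mathcal{C}^\perp$, since by $2$-transitivity that code then contains
  all words of even weight.  If all words of $\mathcal{C}$ are constant on
  $A$, there is one in $\mathcal{C}^\perp$.  Otherwise
  $\mathbf{u} := \mathbf{v} + \mathbf{v}^t$ is non-zero for some
  $\mathbf{v} \in \mathcal{C}$ and $t \in T$.  This word has even weight
  and is supported in $A$.  After moving it by an element of $T$ we have
  $\mathbf{u}(a) = 1$.  The word $\sum_{g \in R} \mathbf{u}^g$ takes the
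  value $\lvert R \rvert \equiv 0$ at $a$ and the value
  $\wt(\mathbf{u}) - 1 \equiv 1$ at the other points of $A$, so its
  support is $A \setminus \{a\}$.  Adding its image under an element of
  $T$ which moves $a$, we get a word of weight $2$ in $\mathcal{C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
  Elementary codes have group $\Sym(N)$, so let $\mathcal{C}$ be
  non-elementary.  Then $N \geq 3$, and Lemma~\ref{lem:average} shows that
  $G$ contains none of the following $2$-transitive groups.
  \begin{itemize}
  \item $\AGL(1,p)$, for $N = p$ an odd prime.  Take $A = \F_p$, with $T$
    the translations and $R$ the multiplications.
  \item $\Sym(N)$, or $\Alt(N)$ for $N \geq 5$.  Take three points for
    $A$, with $T$ generated by a $3$-cycle and $R$ by a suitable
    involution.
  \item $\PGL(d,q)$, for $q$ odd.  Take for $A$ the complement of a
    hyperplane, identified with the field $\F_{q^{d-1}}$, again with $T$
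    the translations and $R$ the multiplications.
  \item $\PGL(2,q)$, for $q$ even.  Take $A = \F_q \cup \{\infty\}$ and
    $T = G$, with $R$ the translations of $\F_q$.
  \end{itemize}
  Moreover $N \notin \{3,11\}$, because for these lengths the shift and
  $\mu$ generate $\AGL(1,N)$.  Thus case (b) does not arise and case (d)
  gives type (4).  Case (a) gives type (1), since $\mu \notin C_p$.

  In case (c) we now know that $q$ is even and $d \geq 3$; in particular,
  $N$ is odd.  Identify the set of points with the cyclic group
  $\F_{q^d}^*/\F_q^* \cong \Z_N$.  The shift then lies in $\PGL(d,q)$, so
  $\mathcal{C}$ is cyclic in this labelling and $\mu \in G$.  But $\mu$ is
  induced by the semilinear map $z \mapsto z^2$, whose associated field
  automorphism generates $\Aut(\F_q)$.  Hence $G = \PGamL(d,q)$.

  It remains to realise $\PGamL(d,q)$ for even $q$ and $d \geq 3$.  Let
  $\mathcal{C}$ be spanned by the characteristic functions of the
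  projective lines.  A line has $0$ or $q$ points outside a given
  hyperplane, so the complement of a hyperplane gives a word of
  $\mathcal{C}^\perp$.  Both $\mathcal{C}$ and $\mathcal{C}^\perp$ thus
  contain non-constant words, and $\mathcal{C}$ is not elementary.  Its
  group contains $\PGamL(d,q)$, so the code is cyclic, with an insoluble
  primitive group.  It is therefore of type (3) or (4).  As $q$ is the
  largest power of $2$ dividing $N-1$, the length determines $q$ and $d$,
  and $N \neq 23$.  Comparing orders gives
  $\Aut(\mathcal{C}) = \PGamL(d,q)$.
\end{proof}

\section{Examples}\label{sec:examples}

Three wreath products with factors of even degree were found by computer
and listed in \cite[Section~8.1]{BiKl10}.  The proof of
Theorem~\ref{thm:two} produces them as follows.  We give the length,
dimension and minimum distance of each code, and an arrow labelled $n$
stands for $\mathcal{D} \mapsto (\mathcal{D}^\perp)^{(n)}$.
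\begin{align*}
  \Sym(5) \wr \Sym(2) \wr \Sym(4) &: \quad
  [4,1,4] \xrightarrow{2} [8,3,4] \xrightarrow{5} [40,5,10], \\
  \Sym(6) \wr \Sym(2) \wr \Sym(4) &: \quad
  [4,1,4] \xrightarrow{2} [8,3,4] \xrightarrow{6} [48,5,12], \\
  \Sym(2) \wr \Sym(2) \wr \Sym(6) \wr \Sym(2) &: \quad
  [12,2,6] \xrightarrow{2} [24,10,4] \xrightarrow{2} [48,14,4].
\end{align*}
The duals of the resulting codes have parameters $[40,35,2]$, $[48,43,2]$
and $[48,34,2]$, which are the ones reported there.

\end{document}
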